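\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tka}{\tilde\kappa}

\title{A speed preserving expansive flow and the smooth carpenter's rule problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth Jordan curve in the plane can be deformed into a convex curve by a smooth motion that preserves the speed of the parametrization and decreases no distance between two points of the curve. This confirms a conjecture of Pardon for smooth curves. The main tool is a speed preserving flow, defined by an ordinary differential equation in a Banach space, which exists for all times, is expansive, and converges to a convex curve. For rectifiable curves with an infinite spiral, in contrast, no expansive convexification is continuous in the Lipschitz norm.
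\end{abstract}

\section{Introduction}

The carpenter's rule problem asks whether a simple closed polygon in the plane can be moved into convex position without changing its edge lengths and without creating self-intersections. Connelly, Demaine, and Rote \cite{CDR} and Streinu \cite{Streinu} solved it by means of motions with a much stronger property. A motion $t\mapsto\g(\cdot,t)$ of a closed curve $\g_0\colon\R/\Z\to\R^2$ is called \emph{expansive} if
\begin{equation}\label{eq:expansive}
t\mapsto|\g(x,t)-\g(y,t)|\quad\text{is non-decreasing for all }x,y\in\R/\Z,
\end{equation}
and \emph{speed preserving} if $|\g'(\cdot,t)|=|\g_0'|$ for all $t$. An embedded curve stays embedded under an expansive motion.

J.~Pardon \cite{Pardon} proved that every rectifiable Jordan curve admits a speed preserving expansive motion to a convex curve. His motion is a limit of motions of polygons and is continuous with respect to uniform convergence. The construction gives no differentiability in time, and it does not keep a smooth curve smooth. In the closing section of \cite{Pardon} he conjectures that the motion can be chosen smooth in time, and that a smooth initial curve can be kept smooth throughout. He also asks for strictly expansive velocity fields and for a proof that does without polygons. Towards this he constructs velocity fields that expand a given compact set of pairs $(x,y)$ away from the diagonal \cite[Section~3]{Pardon}, and he singles out the pairs near the diagonal as the main difficulty. To our knowledge there has been no further progress on these questions.

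Our approach starts from the way in which Knappmann, Schumacher, Steenebr\"ugge, and von der Mosel \cite{KSSM} construct a gradient flow for a knot energy, following ideas of \cite{Neuberger,SSW}. They confine the velocity to the null space of the linearized logarithmic strain $\Sigma(\g)=\log|\g'|$, and they keep the curve closed with the help of the matrix
\begin{equation}\label{eq:Theta}
\Theta_\g=\int_0^1\big(\mathrm{Id}-\tau\tau^\top\big)\dd x,\qquad\tau=\g'/|\g'|.
\end{equation}
The evolution then is an ordinary differential equation in a Banach space, and a priori bounds turn the Picard-Lindel\"of Theorem into long time existence. We follow this scheme with a different right-hand side. We prescribe the angular velocity of the tangent as a decreasing function of the tangent angle, with different functions on different arcs. Such fields expand all pairs near the diagonal. The closing correction built from \eqref{eq:Theta} is itself a function of the tangent angle, so it does not destroy this property.

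Our main result proves Pardon's conjecture for smooth curves.

\begin{theorem}[Smooth convexification]\label{thm:main}
Let $k\in\{2,3,\dots,\infty\}$, and let $\g_0\in C^k(\R/\Z,\R^2)$ be regular and embedded. Then there is a speed preserving expansive motion
\[
t\mapsto\g(\cdot,t)\in C^\infty\big([0,1],C^k(\R/\Z,\R^2)\big)
\]
such that $\g(\cdot,0)=\g_0$ and $\g(\cdot,1)$ is convex. The signed curvature satisfies $\kappa(x,t)=w(x,t)\kappa(x,0)$, where $w\ge0$ is non-increasing in $t$. In particular, for $k=\infty$ the motion is smooth on all of $\R/\Z\times[0,1]$.
\end{theorem}

Most of this motion is carried out by a flow. Identify $\R^2$ with $\C$. For $K>0$ let $\mathcal C_K$ be the set of non-convex, positively oriented Jordan curves $\g\in C^{1,1}(\R/\Z,\C)$ with $|\g'|=1$, $|\kappa|\le K$, $\g(0)=0$, and $\g'(0)=1$, equipped with the $C^1$-topology.

\begin{theorem}[Long time existence]\label{thm:flow}
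For every $K>0$ there is a continuous semiflow $[0,\infty)\times\mathcal C_K\to\mathcal C_K$ whose trajectories have the following properties.
\begin{enumerate}
\item[(i)] $\partial_t|\g(x,t)-\g(y,t)|>0$, unless $\g(x,t)$ and $\g(y,t)$ are joined by a straight subarc, in which case the derivative is zero.
\item[(ii)] $\kappa(\cdot,t)=w(\cdot,t)\kappa(\cdot,0)$, where $w\in[e^{-t},1]$ is non-increasing in $t$.
\item[(iii)] If $\g(\cdot,0)\in C^k$ with $k\ge2$, then $t\mapsto\g(\cdot,t)$ is smooth with values in $C^k$.
\item[(iv)] As $t\to\infty$, the curves $\g(\cdot,t)$ converge in $C^1$ to a convex Jordan curve.
\end{enumerate}
\end{theorem}

For curves of class $C^{1,1}$ this provides the strictly expansive velocity fields that Pardon asks for, as well as a convexification that uses neither polygonal approximation nor the theorem for polygons. We do not treat these two questions for general rectifiable curves. Smoothness in time, on the other hand, cannot hold in that generality.

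\begin{proposition}[Spirals]\label{prop:spiral}
Let $\g_0$ be a rectifiable Jordan curve of unit speed. Suppose that $\g_0$ is of class $C^2$ on an open interval on which its tangent angle is unbounded. Then there is no speed preserving expansive motion from $\g_0$ to a convex curve for which $t\mapsto\g'(\cdot,t)$ is continuous in $L^\infty$.
\end{proposition}

An example is the spiral in \cite[Section~2.3]{Pardon}. Pardon's space of curves carries the weak-$*$ topology of $L^\infty$ on the derivatives. By the uniform boundedness principle a $C^1$-path in that topology is Lipschitz in norm, so the proposition excludes smooth paths in his space.

Other flows that convexify curves lack one of our two constraints. Curve shortening \cite{Grayson} changes lengths. Gradient flows of repulsive energies, as in \cite{CDIO,SW} for polygons or in \cite{KSSM,FSSM} for knots, decrease an integral over all pairs or triples but do not control individual distances. In Section~\ref{sec:fields} we use the strategy of \cite{CDR}, which Pardon \cite[Section~3]{Pardon} adapted to curves: duality produces an equilibrium stress, and a maximum principle for its Maxwell--Cremona potential shows that the stress vanishes. Hinged chains of rigid planar bodies were studied in \cite{shapes}. What is new in that section is the choice of the hinges at level crossings of the tangent angle, which allows us to pass to fields that remain expansive on a whole neighbourhood of the curve. Section~\ref{sec:flow} contains the proof of Theorem~\ref{thm:flow}. The limit of the flow is reached only at infinite time and need not be smooth. Sections~\ref{sec:finite} and \ref{sec:pocket} therefore show how to finish in finite time.

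It remains to fix some notation. We write $\langle a,b\rangle=\operatorname{Re}(\bar ab)$ and $a\wedge b=\operatorname{Im}(\bar ab)$. After scaling, reflection, and reparametrization by arc length, all curves have unit speed and length one and are positively oriented. Thus $\tau=\g'=e^{i\theta}$ with a continuous \emph{angle function} $\theta$ satisfying $\theta(x+1)=\theta(x)+2\pi$, and $\kappa=\theta'$. An angle function is \emph{closed} if $\int_0^1e^{i\theta}\dd x=0$. A Jordan curve is convex if and only if $\theta$ is non-decreasing. Angle functions form an affine Banach space under the supremum norm.

\section{Speed preserving velocity fields}\label{sec:prelim}

A velocity field $h$ satisfies $D\Sigma(\g)h=\langle\tau,h'\rangle=0$ if and only if $h'=i\varphi\tau$ for a real periodic function $\varphi$, the angular velocity $\partial_t\theta$. We call $\varphi$ \emph{closing} if $h$ is periodic, that is, if $\int_0^1\varphi\tau\dd x=0$. For $x\le y$ set
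\begin{equation}\label{eq:X}
X_\varphi(x,y):=\Big\langle\g(y)-\g(x),\int_x^yi\varphi\tau\dd u\Big\rangle .
\end{equation}
This is the rate of change of $\frac12|\g(y)-\g(x)|^2$. If $\theta$ is closed and $\varphi$ is closing, then $X_\varphi(x,y)=X_\varphi(y,x+1)$. In that case we may use either of the two arcs between the two points.

Writing $\g(y)-\g(x)=\int_x^y\tau$ and symmetrizing gives
\begin{equation}\label{eq:X1}
X_\varphi(x,y)=-\frac12\int_x^y\!\!\int_x^y\big(\varphi(v)-\varphi(u)\big)\sin\big(\theta(v)-\theta(u)\big)\dd u\dd v .
\end{equation}
If $\varphi$ has bounded variation, let $\mu=-\mathrm d\varphi$ be the rate at which curvature is removed. Integration by parts yields
\begin{equation}\label{eq:X2}
X_\varphi(x,y)=\int_{[x,y]}D_{x,y}(\g(u))\dd\mu(u),\qquad D_{x,y}(P):=\big(P-\g(x)\big)\wedge\big(\g(y)-\g(x)\big).
\end{equation}
On a closed curve, a measure $\mu$ comes from a closing $\varphi$ if and only if
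\begin{equation}\label{eq:closing}
\int_{\R/\Z}\dd\mu=0\qquad\text{and}\qquad\int_{\R/\Z}\g\dd\mu=0 .
\end{equation}
The following observation is immediate from \eqref{eq:X1}.

\begin{lemma}[Monotone fields expand]\label{lem:monotone}
Suppose that $\theta$ oscillates by less than $\pi$ on $[x,y]$, and that $(\varphi(v)-\varphi(u))(\theta(v)-\theta(u))\le0$ for all $u,v\in[x,y]$. Then $X_\varphi(x,y)\ge0$. The inequality is strict if $\theta$ is not constant on $[x,y]$ and $\varphi$ is a strictly decreasing function of $\theta$ there.
\end{lemma}

The matrix \eqref{eq:Theta} is positive definite, because $\tau$ takes all directions, and it satisfies $\Theta_\g V=\int_0^1\langle V,i\tau\rangle\,i\tau\dd x$. Hence, for any angle function $\theta$ and any periodic $\varphi$, the function
\begin{equation}\label{eq:proj}
\Pi_\theta\varphi:=\varphi+\langle V,ie^{i\theta}\rangle,\qquad V:=-\Theta_\g^{-1}\int_0^1\varphi\,i\tau\dd x,
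\end{equation}
is closing. This is the correction used for the right inverse of $D\Sigma$ in \cite[Section~5]{KSSM}. The added term is a function of $\theta$ whose derivative is bounded by $|V|$.

\section{Expansive fields near a non-convex curve}\label{sec:fields}

\begin{proposition}[Expansive fields]\label{prop:field}
Let $\theta_0$ be the Lipschitz angle function of a non-convex Jordan curve. Then there are finitely many open intervals $I_i$ covering $\R/\Z$, smooth functions $\Phi_i\colon\R\to\R$, numbers $\eps,c_0,C>0$, and a neighbourhood $\mathcal U$ of $\theta_0$ in the supremum norm such that $-C\le\Phi_i'\le-\eps$ and the following holds for all $\theta\in\mathcal U$.
\begin{enumerate}
\item[(a)] $\theta$ oscillates by less than $\pi$ on each $I_i$, and the functions $\Phi_i\circ\theta|_{I_i}$ fit together to a periodic function $\varphi[\theta]$.
\item[(b)] The vector $V$ in \eqref{eq:proj} for $\varphi=\varphi[\theta]$ satisfies $|V|\le\eps/2$.
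\item[(c)] If $\theta$ is closed, then $X_{\Pi_\theta\varphi[\theta]}\ge c_0$ on the set $\mathcal P$ of all pairs that lie in no common $I_i$.
\end{enumerate}
\end{proposition}

By (a), (b), and Lemma~\ref{lem:monotone}, the field $\Pi_\theta\varphi[\theta]$ also expands all pairs outside $\mathcal P$, strictly unless they are joined by a straight subarc.

In this section we write $\theta=\theta_0$ and let $\g$ be the corresponding curve. Almost every $s\in\R/2\pi\Z$ is attained by $\theta$ only finitely often per period, since $\theta$ is Lipschitz. Discarding the countably many values of strict local extrema, we may assume that $\theta-s$ changes sign at each of these points. Choose a finite set of such values whose gaps are shorter than a small number $\delta>0$. Since $\theta$ is not monotone, we can arrange that one of them is crossed downwards somewhere.

Let $z_1<\dots<z_n$ be the points of one period at which $\theta$ takes one of the chosen values, continued by $z_{i+n}=z_i+1$. We call them \emph{hinges}. Put $s_i=\theta(z_i)$, and $\sigma_i=1$ or $\sigma_i=-1$ according to whether $\theta$ crosses $s_i$ upwards or downwards. Let $A_i=[z_i,z_{i+1}]$, and let $B_i$ be the convex hull of $\g(A_i)$.

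\begin{lemma}[Geometry of the hinges]\label{lem:hinges}
For small $\delta$ the following holds.
\begin{enumerate}
\item[(i)] Apart from the point $\g(z_i)$, the sets $B_{i-1}$ and $B_i$ lie in the open half-plane $\{P:\sigma_i\,\tau(z_i)\wedge(P-\g(z_i))>0\}$, and strictly on opposite sides of the normal line at $\g(z_i)$.
\item[(ii)] Sets $B_i$ and $B_j$ with non-adjacent indices modulo $n$ are disjoint.
\item[(iii)] The set $U:=\C\setminus\bigcup_iB_i$ has exactly two components, $U_+$ inside the curve and $U_-$ outside. Every $\g(z_i)$ lies in the closure of both.
\end{enumerate}
\end{lemma}

\begin{proof}
On $A_{i-1}\cup A_i$ we have $|\theta-s_i|\le\delta$. The function $\sigma_i(\theta-s_i)$ is negative in the interior of $A_{i-1}$ and positive in the interior of $A_i$. Integrating $\sin(\theta-s_i)$ and $\cos(\theta-s_i)$ from $z_i$ gives (i).

Let $A_i$ and $A_j$ be non-adjacent. If two of their points are joined by an arc on which $\theta$ oscillates by less than $1$, then both lie in a graph over some line, with disjoint projections. Otherwise $\g(A_i)$ and $\g(A_j)$ have a distance that is bounded below independently of $\delta$, because $\theta$ is Lipschitz and $\g$ is embedded. Each $B_i$ lies within distance $2\delta$ of $\g(A_i)$, so (ii) follows.

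The cyclic chain of convex sets $B_i$ is therefore homotopy equivalent to a circle, and its complement has two components by Alexander duality. The normal line at $\g(z_i)$ enters $U$ on both sides of the curve, which proves (iii).
\end{proof}

\begin{lemma}[Absence of stresses]\label{lem:stress}
Consider finitely many pairs $x_j<y_j<x_j+1$ with weights $\omega_j>0$, numbers $\nu_1,\dots,\nu_n\ge0$, and an affine function $L\colon\C\to\R$. Suppose that
\begin{equation}\label{eq:stress}
\sum_{j\,:\,z_i\in[x_j,y_j]+\Z}\omega_jD_{x_j,y_j}(\g(z_i))+\sigma_i\nu_i=L(\g(z_i))\qquad\text{for }i=1,\dots,n.
\end{equation}
Then all $\nu_i$ vanish, and each pair $x_j,y_j$ lies in a common arc $A_i$ modulo $\Z$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of the curve. Let $W_j$ be the winding number function of the loop formed by $\g|_{[x_j,y_j]}$ and the chord from $\g(y_j)$ back to $\g(x_j)$. It is bounded, since $\g$ is an embedded $C^1$-curve. Define, off the curve,
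\[
f:=\sum_j\omega_jW_jD_{x_j,y_j}-\mathbf 1_\Omega L .
\]
The affine function $D_{x_j,y_j}$ vanishes on the $j$-th chord, and it is positive on the side on which $W_j$ is larger by one. So $W_jD_{x_j,y_j}$ is locally convex off the curve, with a proper crease along the chord. Consequently $f$ is locally convex off the curve. It vanishes near infinity, and it has continuous extensions $f_+$ and $f_-$ to the closures of the interior and the exterior. By \eqref{eq:stress},
\begin{equation}\label{eq:jump}
\sigma_i(f_+-f_-)(\g(z_i))=-\nu_i\le0 .
\end{equation}

We claim that $f\le0$ on $U$. Otherwise let $F>0$ be the larger of the maxima of $f_\pm$ on $\overline{U_\pm}$. Among the points at which this maximum is attained choose a point $P$ of largest modulus. We show that there are a sign and an open half-disc in $U_\pm$, centred at $P$, such that $f_\pm(P)=F$.

This is clear if $P\in U$. Suppose that $P\in\partial B_i$ is not the image of a hinge. The arc $\g(A_i)$ is not straight, so $B_i$ has interior points and is an epigraph near $P$. Thus only one of the sets $U_\pm$ accumulates at $P$, and we take a half-disc beyond a supporting line of $B_i$. If $P=\g(z_i)$, we take a half-disc opposite to the half-plane in Lemma~\ref{lem:hinges}(i). It lies in $U_-$ for $\sigma_i=1$ and in $U_+$ for $\sigma_i=-1$. By \eqref{eq:jump} this is the side with the larger value at $P$.

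In all cases $f_\pm$ is convex on the diameter of the half-disc and maximal at its centre, hence constant there. One end of the diameter has larger modulus than $P$. This contradiction proves the claim.

A locally convex function on a connected open set is constant if it attains its maximum. So $f=0$ on $U_-$. At a hinge with $\sigma_i=-1$, \eqref{eq:jump} now gives $f_+(\g(z_i))=0$. Hence $f_+$ vanishes on a short tangent segment through this point. The segment meets $U_+$, so $f=0$ on $U_+$ as well. Now \eqref{eq:jump} shows that all $\nu_i$ vanish.

Moreover, no chord meets $U$, because creases of convex functions cannot cancel. By Lemma~\ref{lem:hinges}(i) no segment passes through $\g(z_i)$ from $B_{i-1}$ into $B_i$. Each chord is therefore contained in a single $B_i$, which meets the curve only in $\g(A_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Choose $r>0$ so small that for every $i$ the interval $[z_i+r,z_{i+1}-r]$ is non-degenerate and $\theta$ is not constant on it. Put $I_i:=(z_{i-1}+r,z_{i+1}-r)$. The set $\mathcal P$ is compact. If a pair in $\mathcal P$ lies in a common $A_i$, then the subarc of $A_i$ between its points contains $[z_i+r,z_{i+1}-r]$, so it is not straight.

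Let $E$ be the finite-dimensional space of all measures
\[
\mu=\eps\,\mathrm d\theta+\sum_{i=1}^n\alpha_i\delta_{z_i}
\]
that satisfy \eqref{eq:closing}, with coordinates $\eps$ and $\alpha_i$. Three consecutive points $\g(z_i)$ are not collinear, so $E$ contains an element with $\eps=1$. Write $X_\mu$ for the right-hand side of \eqref{eq:X2}. We claim that some $\mu\in E$ satisfies
\begin{equation}\label{eq:strict}
\eps>0,\qquad\sigma_i\alpha_i>0\ \text{ for all }i,\qquad X_\mu>0\ \text{ on }\mathcal P .
\end{equation}
These conditions involve a compact family of linear functionals on $E$. If the claim fails, then zero lies in the convex hull of this family. So there is a non-trivial finite relation
\begin{equation}\label{eq:relation}
\nu_0\eps+\sum_i\nu_i\sigma_i\alpha_i+\sum_j\omega_jX_\mu(x_j,y_j)=0\qquad\text{for all }\mu\in E,
\end{equation}
with $\nu_0,\nu_i\ge0$, $\omega_j>0$, and $(x_j,y_j)\in\mathcal P$. Restricted to $\eps=0$, this is \eqref{eq:stress} for some affine $L$. By Lemma~\ref{lem:stress} we have $\nu_1=\dots=\nu_n=0$, and each pair lies in a common $A_i$. For such a pair the hinges do not contribute to \eqref{eq:X2}. Lemma~\ref{lem:monotone} shows that $X_\mu(x_j,y_j)$ is a positive multiple of $\eps$. This contradicts \eqref{eq:relation} for $\eps=1$.

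Fix $\mu$ as in \eqref{eq:strict}, and a periodic $\varphi_0$ with $\mathrm d\varphi_0=-\mu$. On $I_i$ we have $\varphi_0=c_i-\eps\theta-\alpha_i\mathbf 1_{\{x>z_i\}}$ for a constant $c_i$. Let $G$ be smooth and non-decreasing with $G=0$ on $(-\infty,-1]$ and $G=1$ on $[1,\infty)$. For small $\varrho>0$ put
\[
\Phi_i(s):=c_i-\eps s-\alpha_i\,G\big(\sigma_i(s-s_i)/\varrho\big).
\]
Then $\Phi_i'\le-\eps$, since $\sigma_i\alpha_i>0$. On the overlap of $I_i$ and $I_{i+1}$ the function $\theta$ has positive distance from $s_i$ and $s_{i+1}$. For small $\varrho$ both $G$-terms are therefore constant there, for $\theta$ and for all nearby angle functions. This gives (a).

As $\varrho\to0$ we have $\varphi[\theta]\to\varphi_0$ in $L^1$. Since $\varphi_0$ is closing, $V\to0$, and $X_{\Pi_\theta\varphi[\theta]}\to X_\mu$ uniformly. So (b) and (c) hold at $\theta_0$ with room to spare once $\varrho$ is small. By continuity they hold on a neighbourhood.
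\end{proof}

\section{Long time existence}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
We identify the curves in $\mathcal C_K$ with their angle functions, normalized by $\theta(0)=0$. For every $\theta_0\in\mathcal C_K$ take the field $\Pi_\theta\varphi[\theta]$ of Proposition~\ref{prop:field}. Subtract its value at $x=0$, which does not affect the closing condition or $X$, and divide by $C+\eps$. The resulting field depends smoothly on $\theta\in\mathcal U$. Locally in $x$ it is a smooth function of $\theta(x)$ with derivative in $[-1,0)$.

The $L^2$-norm and the supremum norm induce the same topology on $\mathcal C_K$. So there is an $L^2$-ball about $\theta_0$ whose closure meets $\mathcal C_K$ inside $\mathcal U$. Choose a smooth, locally finite partition of unity $(\chi_j)$ on the union of these balls, subordinate to them. Let $Y_j$ and $\mathcal U_j$ be the corresponding fields and neighbourhoods. The set $\mathcal O$ of all angle functions in this union that lie in $\mathcal U_j$ whenever they lie in $\operatorname{supp}\chi_j$ is open in the supremum norm and contains $\mathcal C_K$. On $\mathcal O$ consider the equation
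\begin{equation}\label{eq:ODE}
\frac{\mathrm d}{\mathrm dt}\theta=Y[\theta]:=\sum_j\chi_j(\theta)Y_j[\theta].
\end{equation}
Its right-hand side is smooth. By the Picard-Lindel\"of Theorem there is a unique maximal solution on some interval $[0,T)$, which is smooth in time and depends continuously on its initial value in $\mathcal C_K$. The field $Y[\theta]$ is closing, so $\theta$ stays closed. Since $X_\varphi$ is linear in $\varphi$, Proposition~\ref{prop:field} and Lemma~\ref{lem:monotone} give (i).

On a compact time interval only finitely many indices $j$ occur. Locally in $x$, the value $\theta(x,t)$ therefore solves a scalar equation $\dot s=H(t,s)$ that does not depend on $x$, where $H$ is smooth and $-1\le\partial_sH\le0$. If $\Psi_t$ is the flow of that equation, then
\[
\theta(x,t)=\Psi_t\big(\theta(x,0)\big),
\]
and $\Psi_t'\in[e^{-t},1]$ is non-increasing in $t$. This proves (ii) and (iii), and it shows that the solution stays in $\mathcal C_K$.

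As $t\uparrow T$, the factor $w$ converges monotonically. Hence $\theta$ converges uniformly to an angle function $\theta_T$, whose curve is closed and, by (i), embedded. If $T<\infty$, then $w\ge e^{-T}$. So $\theta_T\in\mathcal C_K$, and the solution could be continued. Thus $T=\infty$. If $\theta_\infty$ were not convex, then the time derivative of $\iint|\g(x,t)-\g(y,t)|^2\dd x\dd y$ would converge to $2\iint X_{Y[\theta_\infty]}>0$. This is impossible, because the double integral is bounded.
\end{proof}

\section{Reduction to finitely many concave arcs}\label{sec:finite}

From now on all curves are of class $C^k$ with $k\ge2$.

\begin{definition}
A \emph{flattening} of a Jordan curve with angle function $\theta_0$ is a path $(\theta_t)_{t\in[0,1]}$ of closed angle functions that is smooth with values in $C^{k-1}$, is expansive, and satisfies $\theta_t'=w_t\theta_0'$, where $w_0=1$ and $w_t\ge0$ is non-increasing in $t$.

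Let $J_1,\dots,J_m\subset\R/\Z$ be disjoint closed arcs of length greater than $2\ell>0$. A curve is of \emph{type} $(J_1,\dots,J_m;\ell)$ if $\kappa\le0$ on these arcs, $\kappa\ge0$ elsewhere, and $\kappa=0$ on the first and the last subarc of length $\ell$ of each $J_j$. We call these subarcs \emph{buffers}. An arc $J_j$ is \emph{live} if $\kappa$ does not vanish identically on it.
\end{definition}

Flattenings preserve the type. They can be concatenated: it suffices to reparametrize time so that all time derivatives vanish at the junction.

\begin{proposition}[Finite type]\label{prop:finite}
Every non-convex Jordan curve of class $C^k$ has a flattening that ends at a convex curve or at a curve of some type $(J_1,\dots,J_m;\ell)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:field} to the angle function $\theta$ of the curve. Add to each $\Phi_i$ the term $\langle V,ie^{is}\rangle$, where $V$ is the fixed vector belonging to $\theta$. Then $\Phi_i'\le-\eps/2$, the function $\varphi[\theta]$ is closing, and $X_{\varphi[\theta]}\ge c_0$ on $\mathcal P$.

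By Sard's theorem the critical values of $\theta$ form a compact null set in $\R/2\pi\Z$. For small $\varrho>0$ we can therefore choose a smooth function $F$ with $F(s+2\pi)=F(s)+2\pi$ such that
\[
0\le F'\le1+\varrho^2,\qquad|F(s)-s|\le\varrho^2,\qquad F'=0\ \text{ near the critical values of }\theta.
\]
Put $\hat\theta:=F\circ\theta$ and
\[
\theta_t:=(1-t)\theta+t\big(\hat\theta+\varrho\,\varphi[\hat\theta]\big)+\langle V_t,ie^{i\hat\theta}\rangle .
\]
Regard $\int_0^1e^{i\theta_t}\dd x$ as a function of $t$ and $V_t$. For $|V_t|\le\varrho$ its derivative with respect to $V_t$ is $\Theta_\g+O(\varrho)$. Its partial derivative with respect to $t$ is $O(\varrho^2)$, since $\varphi[\theta]$ is closing. Hence there is a smooth path $V_t$ with $V_0=0$ and $|\dot V_t|=O(\varrho^2)$ for which all $\theta_t$ are closed. Then $\partial_t\theta_t=\varrho\,\varphi[\theta]+O(\varrho^2)$, so the pairs in $\mathcal P$ expand for small $\varrho$.

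On $I_i$ we have $\theta_t=P_t\circ\theta$ for a smooth function $P_t$ with
\begin{align*}
P_t'&=1-t+tF'\cdot(1+O(\varrho))\ge0,\\
\partial_tP_t'&=-1+F'\cdot\big(1+\varrho\,\Phi_i'\circ F+O(\varrho^2)\big)\le-1+(1+\varrho^2)(1-\varrho\eps/4)<0 .
\end{align*}
By Lemma~\ref{lem:monotone} the remaining pairs expand as well. So $(\theta_t)$ is a flattening, with $w_t=P_t'\circ\theta$.

The factor $w_1$ vanishes on a neighbourhood of $\{\kappa=0\}$. The final curvature is therefore supported in finitely many components of $\{\kappa\ne0\}$, and it vanishes near their ends. Choose one arc $J_j$ in each of these components on which $\kappa<0$.
\end{proof}

\section{Flattening a pocket in finite time}\label{sec:pocket}

\begin{proposition}[Removing a live arc]\label{prop:pocket}
Let $\g_n$ be non-convex Jordan curves of class $C^k$ and of a common type $(J_1,\dots,J_m;\ell)$. Suppose that $|\kappa_n|\le K$ and that $\g_n$ converges in $C^1$ to a convex Jordan curve. Then some $\g_n$ has a flattening that reduces the number of live arcs.
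\end{proposition}

The idea is to scale the curvature of a shallow pocket down to zero. The opening of the pocket then becomes longer, which we compensate by removing a little curvature on the far side of the curve. The smooth cutoffs at the ends of the pocket cause further closing errors. We correct them by removing curvature next to the pocket, but only during the first half of the motion.

We pass to subsequences freely and usually suppress the index $n$. Two small parameters $\delta$ and $c$ will appear. They are fixed in this order, and then $n$ is taken large. Constants $C$ and symbols $O(\cdot)$ may depend on $K$, on the type, on the limit curve, and on the limit profile $g$ defined below, but not on $\delta$, $c$, or $n$. We write $o(1)$ for terms that tend to zero as $n\to\infty$. Every statement about the left end of the pocket has a mirror image at its right end, which we use without further comment.

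\subsection{The pocket}

Let $\beta>0$ be the total negative curvature of $\g=\g_n$. The angle function decreases on each $J_j$, and its limit is non-decreasing, so $\beta\to0$. Moreover,
\begin{equation}\label{eq:almost}
\theta(v)\ge\theta(u)-\beta\qquad\text{for }u<v .
\end{equation}
Call a closed interval of angles a \emph{free band} if $\theta$ takes no value in it on the arcs $J_j+\Z$. No level in a free band is crossed downwards. So the preimage of a free band is an interval on which $\kappa\ge0$, with smaller values of $\theta$ before it and larger values after it.

Choose an arc $J_j$ that carries at least $\beta/m$ of the negative curvature, and a point $u_0\in J_j$ with $\kappa(u_0)<0$. For each $s$, every minimum point of $x\mapsto e^{is}\wedge\g(x)$ has a representative $x\in\R$ with $\theta(x)=s$, and $x\ne u_0$. By \eqref{eq:almost} we have $x<u_0$ if $s<\theta(u_0)-\beta$, and $x>u_0$ if $s>\theta(u_0)+\beta$. The sets of those $s$ that have a minimum point on the left, respectively on the right, of $u_0$ are closed. So they intersect. After a rigid motion we may thus write $\g=(\xi,\eta)$ with $\eta\ge0$, and there are points $p_0<u_0<q_0$ with
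\[
\eta(p_0)=\eta(q_0)=0,\qquad\theta(p_0)=\theta(q_0)=0 .
\]
Put $\vartheta:=\theta/\beta$ and $g_n:=\eta/\beta$. Then $|\vartheta|\le1$ and $g_n'=\vartheta+o(1)$ on $[p_0,q_0]$.

Let $N\supset[p_0,q_0]$ be the largest interval on which $|\theta|\le1/2$. The arc $\g(N)$ is a graph. By convexity of the limit curve, $\eta\ge1/C$ on the rest of the curve. On $N$ the function $g_n$ is concave on the arcs $J_i$, convex between them, and affine on the buffers. By concavity, $g_n$ vanishes identically on any $J_i$ that contains $p_0$ or $q_0$. In particular $J_j\subset[p_0,q_0]$.

We may assume that $g_n\mathbf 1_{[p_0,q_0]}$ converges uniformly to a $1$-Lipschitz function $g\ge0$. Its slopes on the two buffers of $J_j$ differ by at least $1/m$, so $g\not\equiv0$. Fix a component $(p_*,q_*)$ of $\{g>0\}$. Put $r:=\max\{p_*,p_0\}$, so that $g_n(r)=o(1)$. No arc $J_i$ contains $p_*$ or $q_*$ in its interior, since otherwise concavity would force $g_n=o(1)$ on that arc. As $g$ is not convex on $[p_*,q_*]$, this interval contains a live arc. Let $J$ be the smallest interval that contains all arcs $J_i\subset[p_*,q_*]$. The function $g$ is convex from $p_*$ to the end of the first buffer of $J$. Hence $\vartheta$ converges to a positive constant on this buffer. Likewise it converges to a negative constant on the last buffer of $J$.

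Let $x_0$ be the beginning of the last buffer before $J$, and let $A$ be the part of $N$ between $x_0$ and $J$. Then $\kappa\ge0$ on $A$, $r\in A$, and $r\ge x_0+\ell$. If $x_0\in N$, then convexity and $g_n(x_0)\ge0$ give $g_n'(x_0)\le g_n(r)/\ell=o(1)$. If $x_0\notin N$, then $\theta$ takes the value $-1/2$ on $A$. In both cases $\vartheta$ increases through the whole interval $[c,3c]$ on $A$.

Let $u\in A$ with $\vartheta(u)\in[c,3c]$. The tangent line at $u$ lies below $\g(A)$. So its height at $\xi(r)$ is $o(1)\beta$ or less, and, if $x_0\in N$, its height to the left of $\xi(x_0)$ is negative. Since $\eta\ge0$, we conclude that
\begin{equation}\label{eq:front}
\text{$\g(N)$ lies above this tangent line to the left of $u$,}\qquad g_n(u)=O(c).
\end{equation}

\subsection{The path}

On $A$ choose a partition of unity $1=\rho+\rho_e+\rho_1$ by smooth functions of $\vartheta$ with values in $[0,1]$. Here $\rho$ is non-increasing, $\rho=1$ for $\vartheta\le c$, and $\rho=0$ for $\vartheta\ge2c$, whereas $\rho_1=0$ for $\vartheta\le2c$ and $\rho_1=1$ for $\vartheta\ge3c$. Do the same to the right of $J$ with $-\vartheta$ in place of $\vartheta$. This splits the curvature as
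\[
\kappa=\kappa_{\rm out}+\kappa_e+\kappa_-+\kappa_J+\kappa_+ .
\]
In this sum $\kappa_J=\kappa\mathbf 1_J$, the terms $\kappa_-$ and $\kappa_+$ equal $\rho_1\kappa$ on the left and on the right of $J$, and $\kappa_e=\rho_e\kappa$ on both sides. Thanks to the buffers, all terms are of class $C^{k-2}$.

Within one period, the arcs $J_i$ block $m$ intervals of angles of total length at most $\beta$. So there are free bands of width $\beta$ in $[-(2m+4)\beta,-2\beta]$ and in $[2\beta,(2m+4)\beta]$, and there is one of width $1/(m+1)$ in $[\pi-1,\pi+1]$. For each of them take a standard bump function $\chi\ge0$ supported in its middle third. Let $h_-$, $h_+$, and $h_0$ be the corresponding multiples of $\chi(\theta)\kappa$ with
\[
\int h_\pm=\beta,\qquad\int h_0=\beta^2 .
\]
Then $0\le h_\pm\le C|\kappa|$ and $0\le h_0\le C\beta^2|\kappa|$. Let $[n_0,n_1]\subset N$ be the smallest interval that contains the preimages of the first two bands. It contains $[p_0,q_0]$, and $\theta,\eta=O(\beta)$ on it. We consider the curvatures
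\begin{equation}\label{eq:family}
\tka=\kappa_{\rm out}+e\,\kappa_e+\lambda_-\kappa_-+\lambda\kappa_J+\lambda_+\kappa_+-a_-h_--a_+h_+-a_0h_0
\end{equation}
with bounded real parameters, and the functions $\tth(x)=\theta(n_0)+\int_{n_0}^x\tka$.

\begin{lemma}[Closed curves in the family]\label{lem:path}
The parameters in \eqref{eq:family} can be chosen as bounded continuous functions of $\lambda\in[0,1]$, smooth on $[0,\frac12]$ and on $[\frac12,1]$, such that $\tth$ is a closed angle function for all $\lambda$ and the following holds.
\begin{enumerate}
\item[(i)] $\tka=\kappa$ for $\lambda=1$, and $\lambda_\pm=0$ for $\lambda=0$.
\item[(ii)] $\mathrm d\lambda_\pm/\mathrm d\lambda=1+O(c)$.
\item[(iii)] On $[\frac12,1]$ we have $e=2\lambda-1$ and $0<-\mathrm da_\pm/\mathrm d\lambda\le Cc$.
\item[(iv)] On $[0,\frac12]$ we have $e=0$, and $a_\pm$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
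On $[n_0,n_1]$ write $\tth=\theta-\beta\omega$, where $\omega$ is bounded and affine in the parameters. The total turning is $2\pi$ if and only if $\omega(n_1)=-\beta a_0$. In that case
\[
\int_{n_1}^{n_0+1}\big(e^{i\tth}-e^{i\theta}\big)=i\beta^2a_0Q+O(\beta^4),\qquad Q:=\beta^{-2}\int\big(\g-\g(n_1)\big)h_0,
\]
and $\operatorname{Im}Q\ge1/C$. On $[n_0,n_1]$ we have
\[
e^{i\tth}-e^{i\theta}=-i\beta\omega+\beta^2(\vartheta\omega-\omega^2/2)+O(\beta^3).
\]
For a function $f$ let $\mathbf m(f)\in\R^2$ consist of the mass and the first moment of $\beta^{-1}f\dd x$ on $[n_0,n_1]$. The closing conditions then take the form
\begin{equation}\label{eq:system}
\mathbf m(\kappa-\tka)=O(\beta),\qquad a_0\operatorname{Im}Q=\int_{n_0}^{n_1}\big(\vartheta\omega-\omega^2/2\big)+O(\beta).
\end{equation}
The error terms are smooth functions of the parameters, and their derivatives are $O(\beta)$ as well.

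Both $\mathbf m(h_-),\mathbf m(h_+)$ and $\mathbf m(\kappa_-),\mathbf m(\kappa_+)$ are uniformly non-degenerate bases of $\R^2$. Indeed, they belong to non-negative measures with masses between $1/C$ and $C$ on opposite sides of $J$. By the contraction principle we can therefore solve \eqref{eq:system} for $(a_-,a_+,a_0)$, or for $(\lambda_-,\lambda_+,a_0)$. The solution is unique in a fixed large box and depends smoothly on the other parameters. Its first two components differ by $O(\beta)$ in $C^1$ from the solution of the linear system $\mathbf m(\kappa-\tka)=0$.

\emph{The final curve.} Let $e=\lambda=\lambda_\pm=0$. The function $\kappa_e+\kappa_-+\kappa_J+\kappa_+$ is an average of functions $\kappa\mathbf 1_{[p',q']}$ with $s_-:=\vartheta(p')\in[c,2c]$ and $s_+:=-\vartheta(q')\in[c,2c]$. By integration by parts, $\mathbf m(\kappa\mathbf 1_{[p',q']})$ agrees up to $o(1)$ with the mass and the first moment of
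\[
-s_-\delta_{x_-}-s_+\delta_{x_+},\qquad x_-:=p'-g_n(p')/s_-,\quad x_+:=q'+g_n(q')/s_+ .
\]
Convexity on $A$ gives $r-o(1)\le x_-\le p'$, and similarly on the right. Up to $o(1)$, the points $x_\pm$ thus lie between the supports of $h_-$ and $h_+$, and $x_+-x_-\ge2\ell$. It follows that the solution $a_\pm^*$ of \eqref{eq:system} satisfies $c/C\le a_\pm^*\le Cc$. We also see that $\mathbf m(\kappa_-+\kappa_J+\kappa_+)=O(c)$.

\emph{The range $\lambda\in[0,\frac12]$.} Put $e=0$ and $a_\pm=a_\pm^*$, and solve for $(\lambda_-,\lambda_+,a_0)$. By uniqueness $\lambda_\pm=0$ at $\lambda=0$. The last estimate gives $\mathrm d\lambda_\pm/\mathrm d\lambda=1+O(c)$.

\emph{The range $\lambda\in[\frac12,1]$.} Put $e=2\lambda-1$, continue $\lambda_\pm$ affinely to the value $1$ at $\lambda=1$, and solve for $(a_-,a_+,a_0)$. By uniqueness this solution vanishes at $\lambda=1$ and matches the previous one at $\lambda=\frac12$. The solution of the linear system is affine in $\lambda$, so $\mathrm da_\pm/\mathrm d\lambda=-2a_\pm^*+O(\beta)$.
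\end{proof}

\subsection{Expansiveness}

We traverse this path from $\lambda=1$ to $\lambda=0$. Fix $\lambda>0$ and put $b:=\lambda\beta$. From now on $\g=(\xi,\eta)$ denotes the curve with curvature $\tka$, whereas $\vartheta$ and $g_n$ still refer to the initial curve. Up to a positive factor, curvature is removed at the rate
\[
\mu:=\lambda\,\partial_\lambda\tka\dd x=\mu_Z+\mu_{\rm near}+\mu_{\rm far},
\]
which satisfies \eqref{eq:closing}. Here $\mu_{\rm near}$ comes from $h_\pm$ and $\mu_{\rm far}$ from $h_0$. The remainder $\mu_Z$ is supported in an interval $Z=[p,q]\supset J$. Its endpoints are given by $\vartheta(p)=-\vartheta(q)=c$ in the range $[\frac12,1]$, and by $\vartheta(p)=-\vartheta(q)=2c$ in the range $[0,\frac12]$. In the second range $\mu_{\rm near}=0$.

Place the curve so that $\g(p)=0$ and $\tth(p)=0$, and put $\psi(u):=\mu([p,u])$. On $J$ we have $\mathrm d\psi=\mathrm d\tth$. On $Z\setminus J$ both measures are non-negative. They agree there up to a factor $1+O(c)$, except on the ramps $|\vartheta|\le3c$, where both have mass $O(c)b$. Consequently,
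\begin{equation}\label{eq:sizes}
\tth=b\big(\vartheta+O(c)\big),\qquad\psi=b\big(\vartheta+O(c)\big)\qquad\text{on }Z .
\end{equation}

\begin{lemma}[Geometry along the path]\label{lem:geometry}\leavevmode
\begin{enumerate}
\item[(i)] If $\mu_{\rm near}\ne0$, then $\mu_{\rm near}\ge0$ has mass $O(c)b$, and $\tth,\eta=O(b)$ on $[n_0,n_1]$. Moreover, $D_{x,y}(\g(u))\ge0$ whenever $x\le u\le y$ lie in $N$ and $u\in\operatorname{supp}\mu_{\rm near}$.
\item[(ii)] To the left of $p$ the arc $\g(N)$ lies above the tangent line at $p$. To the right of $q$ it lies above the tangent line at $q$.
\item[(iii)] $\mu_{\rm far}\ge0$ has mass at least $b^2/C$. Moreover, $D_{x,y}(\g(u))\ge0$ whenever $x\le u\le y\le x+1$ and $u\in\operatorname{supp}\mu_{\rm far}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In this case $\lambda\ge\frac12$, and the estimates follow from Lemma~\ref{lem:path}. Up to a common rotation, the angles on $N\setminus Z$ have changed by $O(c)\beta$ only, and those on $Z$ are at most $(1+O(c))\beta$ in modulus. The point $u$ belongs to the middle third of a free band, on whose preimage $\tka\ge0$. So on $N$ we still have $\tth\le\tth(u)$ before $u$ and $\tth\ge\tth(u)$ after $u$. This gives the sign of $D_{x,y}$.

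(ii) Let $p_1\in A$ be a point with $\vartheta(p_1)=c$. For the initial curve and the tangent at $p_1$, the claim is \eqref{eq:front}. The arc between the support of $h_-$ and $p_1$ has moved rigidly. Further to the left $\tth<\tth(p_1)$, as in (i). So the claim persists for the tangent at $p_1$. It carries over to $p$, because the curve is convex from $p_1$ to $p$.

(iii) By \eqref{eq:sizes},
\[
\int\eta\dd\mu_Z=\eta(q)\psi(q)-\int_Z\psi\sin\tth=-b^2\Big(\int_Z\vartheta^2+O(c)\Big)\le-b^2/C,
\]
where the first buffer of $J$ provides the lower bound for $\int_Z\vartheta^2$. By (i), $\int\eta\dd\mu_{\rm near}=O(c)b^2$. Since $\int\eta\dd\mu=0$, and $1/C\le\eta\le1$ on the support of $h_0$, the first assertion follows.

For $u\in\operatorname{supp}h_0$ and any $y$ we claim that
\[
\tau(u)\wedge\big(\g(y)-\g(u)\big)\ge0\qquad\text{and}\qquad\big(\g(y)-\g(u)\big)\wedge\tau(y)\ge0 .
\]
If $y$ belongs to the preimage of the band of $h_0$, this holds because $\tka\ge0$ there. For the other points $y$, the directions $\tau(y)$ and $\tau(u)$ stay apart. On the convex limit curve both quantities are then positive, and by compactness they are uniformly positive for large $n$. Thus the direction of $\g(y)-\g(u)$ turns monotonically through a half-plane as $y$ runs from $u$ to $u+1$. This gives the sign of $D_{x,y}(\g(u))=(\g(y)-\g(u))\wedge(\g(x)-\g(u))$.
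\end{proof}

For $y\in Z$ and a point $P=(P_1,P_2)$ let
\[
R(P,y):=\int_p^y\big(\g(u)-P\big)\wedge\big(\g(y)-P\big)\dd\mu(u).
\]
For $P=\g(x)$ with $x\notin Z$, this is the contribution of $\mu_Z$ to \eqref{eq:X2} for the arc that runs from $x$ through $p$ to $y$. Integration by parts gives
\begin{equation}\label{eq:R}
R(P,y)=\big(P_2-\eta(y)\big)\Lambda(y)+\big(\xi(y)-P_1\big)\int_p^y\psi\sin\tth,\qquad\Lambda(y):=\int_p^y\psi\cos\tth .
\end{equation}
Up to the end of the first buffer of $J$ we have $\psi\ge0$. Beyond that point we use $\Lambda(y)=b(g(y)+O(c))$, which follows from \eqref{eq:sizes} and \eqref{eq:front}, together with the positivity of $g$ on $(p_*,q_*)$. If $y_0$ is the midpoint of $J$ and $c$ is small depending on $\delta$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda(y)\ge\frac1C\int_p^y|\psi|\quad\text{for }y\le y_0,\qquad\qquad\Lambda(y)\ge0\quad\text{for }y\le q_*-\delta .
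\end{equation}

\begin{lemma}[Pairs in the pocket]\label{lem:zone}
Prolong $\g(Z)$ at both ends by tangent segments of length one, and continue $\tth$ and $\psi$ as constants. On the resulting curve, $X_{-\psi}(x,y)\ge0$ for all $x\le y$.
\end{lemma}

\begin{proof}
Up to the end of the first buffer of $J$ both $\psi$ and $\tth$ are non-decreasing. If $[x,y]$ lies in this part, or in its mirror image, then Lemma~\ref{lem:monotone} applies.

Otherwise write $\psi=\tth+d+\text{const}$ with $d=0$ on $J$. Let $\theta_1$ be the value of $\tth$ on the first buffer. To the left of $J$ we have $|d|\le Cc\,|\tth-\theta_1|$. Indeed, $\mathrm d\psi=(1+O(c))\,\mathrm d\tth$ between the ramp and $J$, whereas on the ramp and beyond it $d=O(c)b$ and $\theta_1-\tth\ge b/C$. If $[x,y]$ contains points to the left of $J$, then it contains the whole first buffer. The same holds on the right. Writing $\Delta$ for the difference of the values at $v$ and $u$, we get
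\[
\iint_{[x,y]^2}(\Delta d)^2\le C\int_x^yd^2\le\frac{Cc^2}{\ell}\iint_{[x,y]^2}(\Delta\tth)^2 .
\]
By \eqref{eq:X1} and the Cauchy-Schwarz inequality, $2X_{-\psi}=\iint(\Delta\tth+\Delta d)\sin\Delta\tth\ge0$ for small $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pocket}]
Lemmas~\ref{lem:path} and \ref{lem:geometry}(iii) show that $\tka=w\kappa$, where $w\in[0,1]$ does not increase as $\lambda$ decreases. At $\lambda=0$ the curvature vanishes on $J$, which contains a live arc. It remains to prove that the quantity $X$ in \eqref{eq:X2} is non-negative for every pair. By Lemma~\ref{lem:geometry}(iii) the contribution of $\mu_{\rm far}$ is always non-negative.

Call a parameter $x$ \emph{high} if $\eta(x)\ge Mb$, and \emph{low} otherwise. Here $M$ is a large constant that does not depend on $\delta$ or $c$. Low points lie in $N$ and satisfy $\eta=O(b)$, by Lemma~\ref{lem:geometry}(ii). All points of $Z$ are low, and so are those of $[n_0,n_1]$ if $\mu_{\rm near}\ne0$.

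\emph{Case 1: $x$ is high.} If $y\notin Z$, use the arc between $x$ and $y$ that avoids $Z$. If $y\in Z$, we may assume by symmetry that $y\le y_0$, and we use the arc from $x$ through $p$ to $y$. By \eqref{eq:R} and \eqref{eq:Lambda},
\[
R(\g(x),y)\ge\Big(\frac{M-C}{C}-C\Big)\,b\int_p^y|\psi|\ge0 .
\]
Suppose that the chosen arc contains a point $u\in\operatorname{supp}\mu_{\rm near}$, say $u\in\operatorname{supp}h_-$. Then $y\in[u,n_1]$, and the vector $\g(y)-\g(u)$ points to the right with slope $O(b)$. Since $x$ is high, $D_{x,y}(\g(u))=(\g(y)-\g(u))\wedge(\g(x)-\g(u))\ge0$. So all contributions are non-negative.

In the remaining cases $x<y$ are low points of $N$.

\emph{Case 2: both points lie in $Z$, or both lie on the same side of $Z$.} This is Lemma~\ref{lem:zone} or Lemma~\ref{lem:geometry}(i).

\emph{Case 3: $x<p$, and $y\in Z$ satisfies $y\le q_*-\delta$.} We use the arc $[x,y]$, on which $\mu_{\rm near}$ contributes non-negatively. By Lemma~\ref{lem:geometry}(ii) the point $\g(x)$ lies vertically above a point $P$ of the tangent segment at $p$, at a distance $\eta(x)\ge0$. Therefore \eqref{eq:R}, \eqref{eq:Lambda}, and Lemma~\ref{lem:zone} give
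\[
R(\g(x),y)=R(P,y)+\eta(x)\Lambda(y)\ge0 .
\]

\emph{Case 4: $x<p$, and $y>q_*-\delta$ or $y>q$.} We use the arc $[y,x+1]$, which contains the support of $h_0$. For $\delta<\ell/2$ the nearly horizontal chord from $\g(x)$ to $\g(y)$ has length at least $\ell/2$. By Lemma~\ref{lem:geometry}(iii) the contribution of $\mu_{\rm far}$ is at least $b^2/C$. The contribution of $\mu_{\rm near}$ is $O(c)b^2$, since all points involved have height $O(b)$.

If $y\in Z$, then $y$ lies in the last buffer of $J$ or beyond it. There $g_n$ is decreasing, so $g_n(y)\le\delta+o(1)$, and $\psi(q)-\psi=b(-\vartheta+O(c))$ is non-negative. By the mirror image of \eqref{eq:R}, the modulus of the contribution of $\mu_Z$ is at most
\[
Cb\int_y^q\big(\psi(q)-\psi\big)\le C(\delta+c)\,b^2 .
\]
Altogether $X\ge b^2\big(1/C-C(\delta+c)\big)>0$, once $\delta$ and $c$ are small.

Together with their mirror images, these cases cover all pairs. So the two parts of the path in Lemma~\ref{lem:path} are flattenings, and we concatenate them.
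\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The arc length function of $\g_0$ is of class $C^k$. Composing with it turns a motion of unit speed curves into a speed preserving motion of $\g_0$ with the same regularity. So it suffices to find a flattening that ends at a convex curve.

By Proposition~\ref{prop:finite} we may assume that the curve is of some type $(J_1,\dots,J_m;\ell)$. If it has a live arc, run the flow of Theorem~\ref{thm:flow} with $K=\max|\kappa|$. On every compact time interval this flow is a flattening. The curves $\g(\cdot,n)$, $n\in\mathbb N$, satisfy the assumptions of Proposition~\ref{prop:pocket}. So we can leave the flow at some finite time and remove a live arc. After at most $m$ such rounds we have $\kappa\ge0$, and the curve is convex. Concatenating the finitely many flattenings finishes the proof.
\end{proof}

\appendix
\section{Curves with an infinite spiral}

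\begin{proof}[Proof of Proposition~\ref{prop:spiral}]
Let $I$ be the interval in the statement, and suppose that such a motion exists on $[0,1]$. For $x<y$ in a compact subinterval of $I$ and $h=y-x$ we have $|\g_0(y)-\g_0(x)|\ge h-Ch^3$. By \eqref{eq:expansive} the same bound holds for $\g=\g(\cdot,t)$ at all times. Hence, for small $h$,
\[
\frac1h\int_x^y\Big|\g'(u)-\frac{\g(y)-\g(x)}h\Big|^2\dd u=1-\frac{|\g(y)-\g(x)|^2}{h^2}\le2Ch^2 .
\]
By Campanato's criterion $\g'(\cdot,t)$ is locally Lipschitz on $I$, so it has a continuous angle function there.

Choose times $0=t_0<\dots<t_l=1$ with $\|\g'(\cdot,t_j)-\g'(\cdot,t_{j-1})\|_{L^\infty}<1$. Since $I$ is connected, consecutive angle functions differ by less than $\pi/3$ up to an additive constant. The angle function of $\g(\cdot,1)$ is therefore unbounded on $I$. This is impossible for a convex curve.
\end{proof}

\end{document}
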